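\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\STT}{\textsf{STT}}
\newcommand{\MTT}{\textsf{MTT}}
\newcommand{\HoTT}{\textsf{HoTT}}
\newcommand{\I}{\mathbb I}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\md}{\mathsf{mod}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\Mod}[2]{\langle #1\mid #2\rangle}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Cx}{\mathsf C}
\newcommand{\Pl}{\mathsf P}
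\newcommand{\W}{\mathsf W}
\newcommand{\K}{\mathsf K}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\M}{\mathsf M}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\sSpc}{\mathbf{sSpc}}
\newcommand{\DD}{\boldsymbol\Delta}
\newcommand{\yo}{\mathbf y}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{Homotopy canonicity for simplicial type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simplicial type theory (\STT{}) obtains its theory of $\infty$-categories from a directed interval,
several modalities, and a list of axioms without computation rules. Gratzer, Weinberger, and
Buchholtz asked how far one can compute in the resulting system. We prove the directed counterpart of
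Voevodsky's homotopy canonicity conjecture: every closed natural number of \STT{} is provably equal
to a unique numeral, which can be found effectively. The theorem covers all four modalities, the
duality axiom, the directed univalent category of spaces, and a category of categories. More
generally, we show that taking the nerve of a closed type commutes with finite colimits and with Rezk
completion. It follows that the $\infty$-category of finitely presented $\infty$-categories embeds
fully faithfully into the syntax. The method also gives homotopy canonicity for modal homotopy type
theory over any countable mode theory with one mode.
\end{abstract}

\maketitle

\section{Introduction}

Martin-L\"of~\cite{ML82} offered his type theory both as a foundation for mathematics and as a
programming language. The second reading rests on \emph{canonicity}: each closed term of type $\Nat$
is equal to a numeral. An axiom can spoil this property in two ways. It may only block evaluation, as
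a missing subroutine would. Or it may create numbers to which the theory assigns no value, as
excluded middle does when it is applied to an undecidable sentence. Voevodsky conjectured that
univalence is an axiom of the first kind, so that every closed natural number of homotopy type theory
(\HoTT{}) can be \emph{identified} with a numeral. This property is called \emph{homotopy
canonicity}. It was established by Kapulkin and Sattler~\cite{KS19} and by Bocquet~\cite{Boc23}.

In this paper we prove that the axioms of synthetic $\infty$-category theory are also of the first
kind.

\subsection{Axioms in simplicial type theory}

Riehl and Shulman~\cite{RS17} added a directed interval $\I$ to \HoTT{} and singled out types that
behave like $\infty$-categories. A working category theory has since been built on a larger system.
To construct the Yoneda embedding, Kan extensions, and Quillen's Theorem~A, Gratzer, Weinberger, and
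Buchholtz~\cite{GWB25} use four modalities, nine axioms, higher inductive types, and a postulated
category of spaces satisfying directed univalence. We call their system \STT{}. A category of
categories was supplied later~\cite{GWB26}, and we include one as well.

The paper~\cite{GWB25} ends with the question of which of these principles have computational
content. The known models do not settle it. The model in simplicial spaces assigns a value to each
closed natural number, but it gives no proof inside the theory that this is the value. Other models
contain nonstandard numbers and nonstandard simplices~\cite{Ras25}.

\subsection{The nerve of a closed type}

In a directed theory, canonicity should describe closed morphisms and higher simplices as well as
closed points. The closed types of \STT{} form an $\infty$-category $\T$, whose higher cells are
closed terms of iterated identity types. Each closed type $X$ therefore has a \emph{nerve}, the
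simplicial space
\[
  (NX)_n=\T(\Delta^n,X).
\]
It records the simplices of $X$ that can be written down and the identifications between them that
can be proved. Homotopy canonicity asks that $N\Nat$ be the set of natural numbers. One may also ask
that $N\I$ be the $1$-simplex, and that a synthetic category given by generators and relations have as
its nerve the classical $\infty$-category with that presentation.

\subsection{Contributions}

We prove all of these statements.
\begin{itemize}
\item The nerve preserves simplices, finite limits and colimits, natural numbers, propositional
  truncation, and the Rezk and groupoid completions (Theorem~\ref{thm:nerve}).
\item \STT{} satisfies homotopy canonicity, and a closed proof of $\|A\|$ yields a closed term of
  $A$. Both hold in the context of any simplex, and both are effective (Theorem~\ref{thm:canon}).
\item \STT{} is complete for finitely presented $\infty$-categories. The closed functors, natural
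  transformations, and higher cells between them are exactly the classical ones
  (Theorem~\ref{thm:complete}).
\item Modal \HoTT{} satisfies homotopy canonicity for any countable mode theory with one mode
  (Corollary~\ref{cor:modal}).
\end{itemize}

The strategy is Freyd's~\cite{LS86}: glue $\T$ to simplicial spaces along $N$, and interpret the
theory in the result. The difficulty is that the glued $\infty$-category is not a model of the strict
syntax. Modalities make this harder than it is for \HoTT{}. A context containing a modal restriction
does not correspond to a closed type, a term of a modal type need not come from a term under the
restriction, and the restrictions must obey the equations of a $2$-category on the nose. We handle
these problems with \emph{saturated pro-contexts}. They form an ordinary category with a strict action
of the modalities, and $\T$ embeds into presheaves on it in such a way that each modality becomes
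precomposition.

\begin{rem}
  Our theorem produces an identification, not a judgmental equality, and the algorithm is a search
  whose termination we prove. We do not give a reduction system. The metatheory is classical, with
  arbitrarily large inaccessible cardinals.
\end{rem}

\subsection{Organization}

Section~\ref{sec:theory} fixes the theory. Section~\ref{sec:closed} embeds $\T$ into presheaves on
saturated pro-contexts, and Section~\ref{sec:glue} constructs the glued $\infty$-category.
Section~\ref{sec:strict} turns it into a strict model lying over the syntax, and
Section~\ref{sec:axioms} interprets the axioms there. The main results are deduced in
Section~\ref{sec:main}.

\section{The type theory and its axioms}\label{sec:theory}

\subsection{Modal type theory}

We use multimodal type theory (\MTT{})~\cite{GKNB21}. A \emph{mode theory} will be a countable strict
$2$-category with one object. Its $1$-cells $\mu,\nu$ are the modalities.

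\begin{defi}
  A category \emph{has locks} if it carries endofunctors $c\mapsto c.\mu$ with $c.\id=c$ and
  $c.\mu.\nu=c.\mu\nu$, and natural maps $c.\alpha:c.\nu\to c.\mu$ for $2$-cells $\alpha:\mu\to\nu$,
  strictly compatible with identities and both compositions. For a presheaf $X$ on such a category we
  put $(R_\mu X)(c)=X(c.\mu)$.
\end{defi}

The contexts of a model of \MTT{} form a category with locks and a terminal object. A type $A$ over
$\Gamma.\mu$ gives an extension $\Gamma.(\mu\mid A)\to\Gamma$. The lifts of $\delta:\Gamma'\to\Gamma$
to this extension are the terms of $A[\delta.\mu]$. We write $\Gamma.A$ when $\mu=\id$. There is also
a modal type $\Mod\mu A$ over $\Gamma$, with constructor $\md_\mu$. Its elimination rule extends terms
along
\begin{equation}\label{eq:mod}
  \Gamma.(\nu\mu\mid A)\longrightarrow\Gamma.(\nu\mid\Mod\mu A).
\end{equation}
One derives equivalences $\Mod\nu{\Mod\mu A}\simeq\Mod{\nu\mu}A$, which we suppress, and a coercion
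$\coe^\alpha$ for each $2$-cell $\alpha$.

We have $\Pi$-types over modal extensions, $\Sigma$-types, and a unit type, all with $\beta$ and
$\eta$. We have identity types, $\mathbf 0$, $\Bool$, and $\Nat$, with judgmental $\beta$-rules. The
types are exhausted by levels $\Ty_0\subseteq\Ty_1\subseteq\cdots$ closed under these operations, and
the terms of the universe $U_i\in\Ty_{i+1}$ correspond naturally to the types of level $i$. We write
$\tilde U_i\to U_i$ for the generic family. An axiom is a collection of closed constants. The
\emph{syntax} is the initial model.

\subsection{The axioms}

The mode theory of \STT{}~\cite{GWB25} has generators $\flat,\sharp,\op,\tw$ and equations
\[
  \flat=\flat\flat=\flat\sharp=\flat\,\op=\tw\,\flat,\qquad
  \sharp=\sharp\sharp=\sharp\flat=\sharp\,\op,\qquad \op\,\op=\id.
\]
Its $2$-cells are generated by $\epsilon:\flat\to\id$, $\zeta:\id\to\sharp$, $\pi_0:\tw\to\op$,
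$\pi_1:\tw\to\id$, and an invertible $\tau:\tw\to\tw\,\op$. The whiskerings $\zeta\sharp$,
$\sharp\zeta$, $\flat\zeta$, $\epsilon\flat$, $\flat\epsilon$, $\sharp\epsilon$ are identities, and
\[
  (\pi_0\op)\circ\tau=\pi_1,\quad(\pi_1\op)\circ\tau=\pi_0,\quad
  \pi_0\circ(\tw\,\epsilon)=\epsilon\,\op,\quad\pi_1\circ(\tw\,\epsilon)=\epsilon.
\]
A variable annotated by $\flat$ is \emph{crisp}. Any closed term may be substituted for one.

Let $\Delta^n\subseteq\I^n$ be the type of decreasing sequences. A \emph{category} is a type $C$ for
which $C^{\Delta^2}\to C^{\Lambda^2_1}$ is an equivalence and whose isomorphisms agree with its
identifications. A \emph{groupoid} is an $\I$-null type. A map $E\to B$ is \emph{covariant} if
\begin{equation}\label{eq:cov}
  E^\I\longrightarrow E\times_BB^\I,
\end{equation}
given by evaluation at $0$, is an equivalence. A map of categories is \emph{cocartesian} if
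\eqref{eq:cov} has a left adjoint with invertible unit, which is a proposition~\cite{BW23}.

The first nine axioms are numbered as in~\cite{GWB25}.
\begin{enumerate}[label=\textup{A\arabic*.},leftmargin=3em]
\item Each universe is univalent.
\item $\I:U_0$ is a set with the structure of a totally ordered bounded distributive lattice.
\item For a finitely presented $\I$-algebra $A$, evaluation $A\to\I^{\mathsf{Spec}A}$ is an
  equivalence. Here $\mathsf{Spec}A$ is the type of $\I$-algebra maps $A\to\I$.
\item The canonical map $(\md_\mu a=\md_\mu b)\to\Mod\mu{a=b}$ is an equivalence.
\item There is an equivalence $\neg:\Mod\op\I\to\I$ exchanging $0$ with $1$ and $\land$ with $\lor$.
\item For crisp $A$, the map $\Mod\flat A\to A$ is an equivalence if and only if $A$ is $\I$-null.
\item $\Bool\to\I$ is injective, and it induces $\Bool\simeq\Mod\flat\I$.
\item A crisp map $A\to B$ is an equivalence if and only if
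  $\Mod\flat{A^{\Delta^n}}\to\Mod\flat{B^{\Delta^n}}$ is one for every crisp $n$.
\item For crisp $n$ there is a crisp $\eta_n:\Delta^n\to\Mod\tw{\Delta^{2n+1}}$. It induces
  $\Mod\flat{C^{\Delta^{2n+1}}}\simeq\Mod\flat{\Mod\tw C^{\Delta^n}}$ for every crisp category $C$.
  Its composites with $\coe^{\pi_0}$ and $\coe^{\pi_1}$ are the inclusions of the reversed first half
  and of the second half of $\Delta^{2n+1}$. It is natural in crisp maps $f:\Delta^n\to\Delta^m$,
  which act on the target by the join $f^\op*f$.\footnote{The axiom in~\cite{GWB25} has a further
  clause about $\coe^\tau$. We read it as asking that this map be invertible, which is automatic.}
\item Each span in $U_i$ has a pushout in $U_i$, universal with respect to every $U_j$.
\item Each type in $U_i$ has a localization in $U_i$ at any $U_i$-small family of maps~\cite{RSS20},
  universal with respect to every $U_j$.
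\item There is a category $\mathcal S_i:U_{i+1}$ with an embedding into $U_i$. The induced family over
  $\mathcal S_i$ is covariant, and each crisp covariant $E:B\to U_i$ with crisp $B:U_i$ factors
  through $\mathcal S_i$.
\item There is a category $\Cat_i:U_{i+1}$ with an embedding into $U_i$. For a crisp category $B$, a
  crisp $E:B\to U_i$ factors through $\Cat_i$ if and only if $\sum_BE\to B$ is a cocartesian map of
  categories.
\end{enumerate}
Axioms A10 and A11 provide the higher inductive types used in~\cite{GWB25}, with propositional
computation rules. These include truncations, quotients, and the Rezk and groupoid completions.
Axiom A12 is the category of spaces of~\cite{GWB24}, postulated as in~\cite{GWB25}. Axiom A13 is the
universal property from~\cite{GWB26}, stated over categories. It is optional: our proofs apply with or
without it.

\begin{nota}
  We write $\Spc$ and $\sSpc$ for the $\infty$-categories of spaces and simplicial spaces,
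  $\Delta[n]$ for the standard simplex, $\Psh$ for presheaves of spaces, and $\yo$ for representables.
  Classical $\infty$-categories are regarded as complete Segal spaces.
\end{nota}

\section{The $\infty$-category of closed types}\label{sec:closed}

This section applies to any mode theory and any countable set of axioms containing A1, A4, A10, and
A11. Let $\Cx$ be the category of contexts of the syntax. It is countable.

\subsection{Telescopes}

A \emph{telescope} $\Xi$ over $\Gamma$ is a finite sequence of modal extensions, and
$\Gamma.\Xi\to\Gamma$ is its \emph{projection}. Let $\mathsf{Tel}\subseteq\Cx$ be the full subcategory
of closed telescopes, and let $\Pl\subseteq\mathsf{Tel}$ consist of those with only identity
annotations. For $\Theta\in\mathsf{Tel}$, the presheaf $R_\mu\yo\Theta$ is represented by a telescope
$R_\mu\Theta$, obtained by prefixing each annotation with $\mu$.

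We use the following facts~\cite[\S\S7.1, 7.5, 7.6]{Cis19}.

\begin{prop}\label{prop:cfo}
  Every $\infty$-categorical localization functor is initial and final. Let
  $\gamma:\mathsf F\to L\mathsf F$ be the localization of a category of fibrant objects. Then
  $L\mathsf F$ has finite limits. A functor from it to a finitely complete $\infty$-category is left
  exact if and only if its composite with $\gamma$ preserves the terminal object and pullbacks of
  fibrations. The category $\mathsf F(X)$ of fibrations over $X$ has localization $L\mathsf F/X$.
\end{prop}

With projections and homotopy equivalences, $\Pl$ is a category of fibrant objects~\cite{AKL15}. We
define $\T=L\Pl$ and usually omit $\gamma$. It is locally cartesian closed, with dependent products
given by $\Pi$-types~\cite{Kap17}. The map $\tilde U_i\to U_i$ is univalent in $\T$, meaning that
$\T(X,U_i)$ embeds into the core of $\T/X$; see~\cite{GK17} and~\cite[\S2]{Pet26}. Taking global
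elements of the internal universal properties shows that $\T$ has finite colimits, images, and a
natural numbers object, given by the corresponding types.

A \emph{packing map} is a composite of isomorphisms and of maps obtained from \eqref{eq:mod} by
extending both sides by a telescope over the codomain. Terms extend along packing maps, by modal
elimination and $\Pi$-types.

\begin{lem}\label{lem:pack}
  For a telescope $\Xi$ over $\Gamma$ there are a type $\bar\Xi$ and a packing map
  $\Gamma.\Xi\to\Gamma.\bar\Xi$ over $\Gamma$. It remains a packing map after substitution into
  $\Gamma$ and, when $\Gamma$ is empty, after applying $R_\nu$.
\end{lem}
\begin{proof}
  Use the unit type for the empty telescope. For $\Xi.(\mu\mid A)$, extend the type $\Mod\mu A$, viewed
  as a term of a universe, to a type $A'$ over $\Gamma.\bar\Xi$. Then take
  \[
    \Gamma.\Xi.(\mu\mid A)\to\Gamma.\Xi.\Mod\mu A\to\Gamma.\bar\Xi.A'\cong
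    \Gamma.\textstyle\sum_{\bar\Xi}A'.
  \]
  Substitution and $R_\nu$ preserve telescopes and maps of the form \eqref{eq:mod}.
\end{proof}

\begin{lem}\label{lem:lex}
  Let $\theta:F\to G$ be a map of left exact functors to $\Spc$. If $FY\to FX\times_{GX}GY$ is
  surjective on components for every arrow $Y\to X$, then $\theta$ is invertible.
\end{lem}
\begin{proof}
  Apply the hypothesis to $Y\to Y^{S^n}$ for $n\ge-1$. It says that each map from $S^n$ to a fiber of
  $\theta_Y$ extends over the disk.
\end{proof}

\subsection{Spaces of terms}

Let $\W$ be the category of \emph{pro-contexts}: pro-objects of $\Cx$ indexed by codirected posets
whose underlying set is contained in $\mathbb N$. It is small, contains $\Cx$, and has countable
cofiltered limits. Locks act levelwise and preserve these limits. A type or term over a pro-context is
a germ of one at some stage. This makes $\W$ a model of the theory.

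For $c\in\W$, let $X\mapsto\hat X(c)$ be the left Kan extension of $\W(c,-):\Pl\to\Spc$ along
$\gamma:\Pl\to\T$. Thus
\begin{equation}\label{eq:hat}
  \hat X(c)=\colim_{Z\in\Pl,\ \gamma Z\to X}\W(c,Z)\simeq\colim_{Z\in\Pl,\ c\to Z}\T(Z,X).
\end{equation}
Each $\hat X$ is a presheaf on $\W$ that sends countable cofiltered limits to colimits, and
$\hat X(Z)=\T(Z,X)$ for $Z\in\Pl$.

\begin{lem}\label{lem:terms}
  The functor $X\mapsto\hat X(c)$ is left exact. For $X\in\Pl$, $x:c\to X$, and $Y\in\T/X$, the fiber
  of $\hat Y(c)\to\hat X(c)$ over $x$ is
  \begin{equation}\label{eq:fiber}
    \colim_{Z\in\Pl(X),\ \gamma Z\to Y}\W_{/X}(c,Z).
  \end{equation}
  When $Y=X.A$, its components are the terms of $A[x]$ up to identification.
\end{lem}
\begin{proof}
  The comma category $c/\Pl$ is a category of fibrant objects, because $\W(c,-)$ preserves the
  terminal object and pullbacks of projections. So $L(c/\Pl)$ has finite limits and is cofiltered. The
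  second colimit in \eqref{eq:hat} may be taken over its opposite, which proves left exactness.

  We may restrict this colimit to the slice of $L(c/\Pl)$ over $(X,x)$, which is the localization of
  $x/\Pl(X)$. Since filtered colimits commute with fibers, the fiber is the colimit of $\T_{/X}(Z,Y)$
  over $x/\Pl(X)$. This is the left Kan extension of $\W_{/X}(c,-)$ along $\Pl(X)\to\T/X$, as is
  \eqref{eq:fiber}.

  Its $\pi_0$ is the universal set-valued functor under $\W_{/X}(c,-)$ that inverts equivalences. Any
  such functor equates identified terms, as one sees from path objects. Conversely, the quotient by
  identification inverts homotopy equivalences.
\end{proof}

Call $d\to c$ a \emph{weak equivalence} if every $\hat X$ inverts it. Every arrow of $\T$ is equivalent
to a projection $X.A\to X$. Lemmas~\ref{lem:lex} and~\ref{lem:terms} therefore give a sufficient
condition: for each type $A$ over $c$, each term of $A$ over $d$ is identified with one coming from
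$c$. In particular, packing maps and equivalences of types over a pro-context are weak equivalences.

\subsection{Saturated pro-contexts}

\begin{defi}
  A pro-context $c$ is \emph{saturated} if for every type $A$ over $c.\mu$ and term $t:\Mod\mu A$ over
  $c$, there are a term $a:A$ over $c.\mu$ and an identification $\md_\mu a=t$. We write $\W_0$ for the
  full subcategory of these, and $X|$ for the restriction of a presheaf to $\W_0$.
\end{defi}

\begin{lem}\label{lem:sat}
  $\W_0$ is closed under locks. For $P\in\Psh(\W)$ and $X\in\T$, restriction is an equivalence
  $\Map(P,\hat X)\simeq\Map(P|,\hat X|)$.
\end{lem}
\begin{proof}
  Let $c$ be saturated and let $t:\Mod\mu A$ be a term over $c.\nu$. Saturation for $\nu\mu$ gives $a$
  with $\md_\nu\md_\mu a=\md_\nu t$. By A4 we get a term of $\Mod\nu{\md_\mu a=t}$. Saturation for $\nu$
  turns it into an identification over $c.\nu$.

  For any $c$ and any triple $(\mu,A,t)$ as in the definition, the projection
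  \[
    c.(\mu\mid a:A).(\md_\mu a=t)\longrightarrow c
  \]
  is a packing map followed by the projection from a contractible type. So it is a weak equivalence,
  as are its pullbacks. Let $c^+$ be the product over $c$ of these countably many extensions, and let
  $Sc$ be the limit of $\cdots\to c^{++}\to c^+\to c$. Then $S$ is a functor and $Sc\to c$ is a natural
  weak equivalence. Moreover $Sc$ is saturated, since each triple over it occurs at a finite stage.

  For the last claim it suffices to take $P=\yo b$. We must compare the limits of $\hat X$ over $\W/b$
  and over $\W_0/b$. The functor $S$ shows that these categories have the same localization at the weak
  equivalences, and $\hat X$ factors through it. Proposition~\ref{prop:cfo} applies.
\end{proof}

From now on $\hat X$ is regarded as a presheaf on $\W_0$, and presheaves equivalent to one of this form
are called \emph{definable}. A \emph{reflection} of a presheaf is a universal map from it to a
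definable one. We omit the restriction sign on representables.

\begin{prop}\label{prop:embed}\leavevmode
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item The functor $\T\to\Psh(\W_0)$ is fully faithful and preserves finite limits and dependent
    products.
  \item For $\Theta\in\mathsf{Tel}$, the presheaf $\yo\Theta$ has a reflection $\yo\Theta\to\hat\Theta$.
    The resulting functor $\mathsf{Tel}\to\T$ extends $\gamma$, inverts packing maps, and preserves
    pullbacks of projections.
  \item For $\Theta.\Xi\in\mathsf{Tel}$ and $c\to\Theta$, the map
    $\yo(c.\Xi)\to\yo c\times_{\hat\Theta}\widehat{\Theta.\Xi}$ induces an equivalence on maps into any
    definable presheaf.
  \item $R_\mu$ preserves definable presheaves and carries the reflection of $\yo\Theta$ to that of
    $\yo R_\mu\Theta$. In particular $R_\mu\hat A\simeq\widehat{\Mod\mu A}$ for closed $A$.
  \end{enumerate}
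\end{prop}
\begin{proof}
  First let $X.A\in\Pl$ and $c\to X$. By \eqref{eq:fiber}, $\yo c\times_{\hat X}\widehat{X.A}$ is the
  colimit of the presheaves $\yo(c\times_XZ)$. Lemma~\ref{lem:sat} gives
  \begin{equation}\label{eq:key}
    \Map(\yo c\times_{\hat X}\widehat{X.A},\hat Y)
    \simeq\lim_{Z\in\Pl(X),\ \gamma Z\to X.A}\hat Y(c\times_XZ)\simeq\hat Y(c.A).
  \end{equation}
  For the second step, note that $Z\mapsto\hat Y(c\times_XZ)$ inverts equivalences, so it is $\gamma^*F$
  for a presheaf $F$ on $\T/X$. The limit is $\Map(\gamma^*\yo(X.A),\gamma^*F)$, and $\gamma^*$ is fully
  faithful.

  Taking $c=X=\mathbf 1$ in \eqref{eq:key} proves full faithfulness. Finite limits were treated in
  Lemma~\ref{lem:terms}. For $B\in\T/X.A$, formula \eqref{eq:key} identifies the fiber of
  $\prod_{\widehat{X.A}}\hat B$ over $c\to X$ with the fiber of $\hat B(c.A)$ over $c.A\to X.A$. The
  comparison from the fiber of $\widehat{\prod_AB}(c)$ is a map of left exact functors of $B$, given on
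  terms by application. The hypothesis of Lemma~\ref{lem:lex} holds by $\lambda$-abstraction. This
  proves (1).

  Since $\Map(\yo\Theta,\hat Y)\simeq\hat Y(\Theta)\simeq\hat Y(\bar\Theta)=\T(\bar\Theta,Y)$, the type
  $\bar\Theta$ provides the reflection, and weak equivalences are inverted. Given $\Xi$ over $\Theta$,
  extend $\bar\Xi$ to a type $A$ over $\bar\Theta$. Then $\Theta.\Xi\to\bar\Theta.A$ is a packing map.
  So the image of $\Theta.\Xi\to\Theta$ in $\T$ is the pullback of $\tilde U_i\to U_i$ along the code of
  $\bar\Xi$. This description is stable under substitution, which proves (2). Claim (3) follows from
  \eqref{eq:key} for $X=\bar\Theta$, since $c.\Xi\to c.A$ is a packing map.

  For (4), consider $Z\mapsto R_\mu Z$ as a functor $\Pl\to\T$. It preserves the terminal object and
  pullbacks of projections by (2). It inverts trivial fibrations, since $\Mod\mu A$ is contractible when
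  $A$ is, by A4. It therefore inverts all equivalences, by Ken Brown's lemma, and induces a left exact
  endofunctor of $\T$. The maps $\W(c.\mu,Z)=\W(c,R_\mu Z)\to\widehat{R_\mu Z}(c)$ induce, by the
  universal property of the Kan extension, natural maps
  \[
    \hat Z(c.\mu)\longrightarrow\widehat{R_\mu Z}(c).
  \]
  For a projection $Z.A\to Z$, the induced map on components of fibers is $a\mapsto\md_\mu a$. It is
  surjective when $c$ is saturated, so Lemma~\ref{lem:lex} proves (4) for $Z\in\Pl$. The general case
  follows because $R_\mu\Theta\to R_\mu\bar\Theta$ is a packing map.
\end{proof}

A map between reflections is determined by its restriction to the representable. Hence (4) identifies
$R_\nu R_\mu=R_{\nu\mu}$ and the action of $2$-cells with their syntactic counterparts.

\section{Gluing along the nerve}\label{sec:glue}

We return to \STT{}. Our aim is to adjoin the simplices to $\W_0$ while keeping the action of the locks
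strict.

\subsection{The action of the modalities on simplices}

Let $\D$ be the category of finite lists $a=(n_1,\dots,n_k)$, viewed as posets $[n_1]+\dots+[n_k]$, and
monotone maps. It has locks. The posets $a.\flat$ and $a.\sharp$ are discrete, on the components and the
vertices of $a$ respectively, listed in order. The lock $\op$ reverses each summand, renaming $v\in[n]$
to $n-v$. The lock $\tw$ replaces $[n]$ by $[n]^\op*[n]=[2n+1]$. The $2$-cells act by the evident maps
$a.\sharp\to a\to a.\flat$, by the two inclusions into the join, and, for $\tau$, by the identity of
$[2n+1]$. The equations of the mode theory hold strictly.

The usual formulas for faces and degeneracies give a functor $\D\to\T$ sending $a$ to
$\Delta^a=\Delta^{n_1}+\dots+\Delta^{n_k}$. These types and their modal images are sets, so the
equations below involve no coherence data.

\begin{lem}\label{lem:units}
  There are maps $u_\mu:\Delta^a\to\Mod\mu{\Delta^{a.\mu}}$ in $\T$, natural in $a$, such that
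  \[
    u_\id=\id,\qquad u_{\mu\nu}=\Mod\mu{u_\nu}\circ u_\mu,\qquad
    \coe^\alpha\circ u_\mu=\Mod\nu{\Delta^{a.\alpha}}\circ u_\nu\quad(\alpha:\mu\to\nu).
  \]
  On a simplex, $u_\op$ is induced by $\neg^{-1}$ and $u_\tw=\eta_n$.
\end{lem}
\begin{proof}
  Define $u_\op$ and $u_\tw$ summand by summand. Let $u_\flat$ be constant at $\md_\flat j$ on the $j$th
  summand. On $\T$, the modality $\flat$ is left exact and left adjoint to $\sharp$. By A7 it therefore
  inverts the inclusion of vertices $\Delta^{a.\sharp}\to\Delta^a$, and so does $\sharp=\sharp\flat$.
  Let $u_\sharp$ be the resulting lift of $\coe^\zeta$. It suffices to check naturality for these four
  maps, the equations between $1$-cells, and compatibility with the generating $2$-cells.

  By A3, a map $\Delta^n\to\I$ is a polynomial and is determined by its values on the vertices. The
  same then holds for maps into $\Delta^b$, $\Mod\flat{\Delta^b}$, and $\Mod\op{\Delta^b}$, which embed
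  into powers of $\I$ by A5 and A7. It holds for maps into $\Mod\sharp{\Delta^b}$ by adjunction. Since
  $\Delta^m$ is a category, A9 shows that a map $\Delta^n\to\Mod\tw{\Delta^m}$ is determined by its
  composites with $\coe^{\pi_0}$ and $\coe^{\pi_1}$. At a vertex $v$ of the $j$th summand $[n]$ we have
  \begin{gather*}
    u_\flat v=\md_\flat j,\qquad u_\sharp v=\md_\sharp v,\qquad u_\op v=\md_\op(n-v),\\
    \coe^{\pi_0}u_\tw v=\md_\op(n-v),\qquad\coe^{\pi_1}u_\tw v=n+1+v.
  \end{gather*}
  Naturality and the equations among $\flat,\sharp,\op$ can be read off from these values. The equation
  $\tw\,\flat=\flat$ holds because $u_\flat$ is constant on summands. Compatibility with $\epsilon$ and
  $\zeta$ holds by construction, and compatibility with $\pi_0$ and $\pi_1$ is part of A9. For $\tau$ we
  need $\coe^\tau\circ u_\tw=\Mod\tw{u_\op}\circ u_\tw$. At $v$, both sides have $\pi_0$-projection
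  $n+1+v$ and $\pi_1$-projection $\md_\op(n-v)$.
\end{proof}

\subsection{The glued $\infty$-category}

Let $\K$ be the ordinary category obtained from the disjoint union of $\W_0$ and $\D$ by adding the
morphisms
\[
  \K(c,a)=\widehat{\Delta^a}(c)\qquad(c\in\W_0,\ a\in\D).
\]
The right-hand side is discrete because $\Delta^a$ is a set. By Proposition~\ref{prop:embed}(4), $u_\mu$
gives maps $\K(c,a)\to\K(c.\mu,a.\mu)$. Lemma~\ref{lem:units} says that $\K$ has locks.

A presheaf $X$ on $\K$ consists of $X|\in\Psh(\W_0)$, of $qX\in\Psh(\D)$, and of a map
$qX\to\Map(\widehat{\Delta^{(-)}},X|)$. Right Kan extension identifies $\sSpc$ with the presheaves on
$\D$ that send sums to products.

\begin{defi}
  Let $\G\subseteq\Psh(\K)$ be the full subcategory of those $X$ for which $X|$ is definable and $qX$ is
  a simplicial space. We write $pX\in\T$ for the object corresponding to $X|$.
\end{defi}

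By Proposition~\ref{prop:embed}(1), $\G$ is the $\infty$-category of triples $(pX,\,qX,\,qX\to NpX)$. In
particular $p$ and $q$ jointly detect equivalences. The representable $\DD^n=\yo[n]$ lies in $\G$, with
components $\Delta^n$ and $\Delta[n]$, and
\begin{equation}\label{eq:q}
  \G(\DD^n,X)\simeq(qX)_n.
\end{equation}

Choose inaccessible cardinals $\kappa_0<\kappa_1<\cdots$, each large enough for the constructions of
Section~\ref{sec:strict} at lower levels. A map $f$ of $\G$ is \emph{$i$-small} if $pf$ is a pullback of
$\tilde U_i\to U_i$ and $qf$ has $\kappa_i$-small fibers.

\begin{prop}\label{prop:glue}\leavevmode
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item $\G$ is closed in $\Psh(\K)$ under finite limits, dependent products, and each $R_\mu$. The
    functor $p$ preserves all of these, and $q$ preserves finite limits and commutes with $R_\mu$.
  \item $\G$ has finite colimits, images, and a natural numbers object, preserved by $p$ and $q$.
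  \item The $i$-small maps are classified by a map $\tilde\UU_i\to\UU_i$ lying over
    $\tilde U_i\to U_i$. It is univalent in $\G$ and in $\Psh(\K)$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Restriction to $\W_0$ preserves dependent products because $\W_0$ is a sieve in $\K$. So
  Proposition~\ref{prop:embed} handles the first component in (1). Simplicial spaces are closed in
  $\Psh(\D)$ under $R_\mu$, since locks preserve sums. They are closed under limits and dependent
  products, being a left exact localization. For $Z\to Y\to X$, the presheaf $q\prod_YZ$ is the pullback
  of
  \[
    \textstyle\prod_{qY}qZ\longrightarrow\prod_{qY}(qY\times_{NpY}NpZ)\longleftarrow
    qX\times_{NpX}N\prod_{pY}pZ,
  \]
  as one checks by mapping into it. This proves (1).

  For (2), form the colimit, image, or initial algebra in each component. The universal property in
  $\sSpc$ supplies the map to the nerve and gives the universal property in $\G$. For instance, the
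  natural numbers object is $(\Nat,\mathbb N,\mathbb N\to N\Nat)$, where the last map lists the numerals.

  For (3), an object over $X$ is an object $E$ over $pX$ together with a simplicial space over
  $qX\times_{NpX}NE$. All nerves are $\kappa_0$-small because $\Pl$ is countable. Let $V$ classify
  $\kappa_i$-small maps in $\sSpc$. Take $p\UU_i=U_i$, and let $q\UU_i$ be the exponential
  $(V\times NU_i)^{N\tilde U_i}$ over $NU_i$. Then $\G(X,\UU_i)$ is the space of $i$-small maps to $X$,
  which is univalence in $\G$. Univalence is also the invertibility of a map built from finite limits and
  dependent products~\cite{GK17}, so it persists in $\Psh(\K)$.
\end{proof}

\section{A strict model over the syntax}\label{sec:strict}

The goal of this section is the following coherence theorem.

\begin{thm}\label{thm:strict}
  There are a model $\M$ of \MTT{} without axioms and a strict morphism $\M\to\Cx$ with the following
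  properties.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item There is a functor $X\mapsto X^m$ from the closed telescopes of $\M$ to $\G$, and $pX^m$ is
    naturally equivalent to the image of $X$ in $\T$.
  \item This functor takes substitution to pullback, and $\Sigma$-, $\Pi$-, and identity types to
    composites, dependent products, and diagonals. It takes modal extensions and modal types to $R_\mu$,
    the universe $U_i$ to $\UU_i$, and $\mathbf 0,\Bool,\Nat$ to $0$, $1+1$, and the natural numbers
    object.
  \item Let $A$ be a closed type of $\M$ and $t$ a closed term of its image in $\Cx$. Every global
    element of $A^m$ lying over $t$ is induced, up to homotopy, by a closed term of $A$ with image $t$.
  \end{enumerate}
\end{thm}

A type of $\M$ will consist of a syntactic type, a fibration presenting a map in $\G$, and a relation
between them.

\subsection{Spans}

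Let $\E$ be the category whose objects $X$ consist of a presheaf of sets $X^s$ on $\W$, a simplicial
presheaf $X^m$ on $\K$, and a map
\[
  X^r\longrightarrow X^s|\times X^m|
\]
of simplicial presheaves on $\W_0$. The letters stand for syntax, model, and relation. This is the
category of presheaves of sets on a category with locks, and the $s$- and $m$-components are
restrictions to sieves. So $R_\mu$ acts componentwise and has a left adjoint $L_\mu$, and $(-)^s$ and
$(-)^m$ preserve dependent products.

Give simplicial presheaves the injective model structure, and give presheaves of sets the model structure
whose weak equivalences are the isomorphisms. Then $(X^s,X^m)\mapsto X^s|\times X^m|$ is right Quillen,
and $\E$ has the usual model structure on a comma category. A map $Y\to X$ is a cofibration if its $m$-
and $r$-components are monomorphisms. It is a weak equivalence if these components are weak equivalences
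and its $s$-component is invertible. It is a fibration if its $m$-component and its \emph{gap map}
\[
  Y^r\longrightarrow X^r\times_{X^s|\times X^m|}(Y^s|\times Y^m|)
\]
are injective fibrations. This structure is combinatorial, right proper, cartesian, and simplicial, where
a simplicial set acts on $X^s$ through its components. It presents the $\infty$-category of the same
spans with $X^m$ and $X^r$ presheaves of spaces.

\begin{defi}
  An object $X$ is \emph{balanced} if $X^s\cong\yo\Theta$ for some $\Theta\in\mathsf{Tel}$, $X^m$ lies in
  $\G$, the map $X^r\to X^s|$ is a weak equivalence, and $X^r\to X^m|$ is a reflection.
\end{defi}

For balanced $X$ and $Y$, the universal property of the reflection computes the derived mapping space as
\begin{equation}\label{eq:bal}
  \operatorname{Hom}(X^s,Y^s)\times_{\T(pX^m,pY^m)}\G(X^m,Y^m).
\end{equation}
Thus the balanced objects present the $\infty$-category $\mathsf{Tel}\times_\T\G$.

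\begin{lem}\label{lem:lift}
  Fix a square from a cofibration $j$ to a fibration, with all four corners balanced, and a filler $t$ of
  its $s$-component. The fillers with $s$-component $t$ form a Kan complex, equivalent to the space of
  fillers in $\G$ lying over $t$. It is contractible if $j^m$ is a weak equivalence. The same description
  applies to sections of a fibration between balanced objects.
\end{lem}
\begin{proof}
  In a right proper simplicial model category in which every object is cofibrant, strict fillers and
  sections compute derived ones. Now use \eqref{eq:bal}. If $j^m$ is invertible in $\G$, the spaces of
  fillers in $\G$ and in $\T$ are both contractible.
\end{proof}

\begin{defi}
  A \emph{display} is a map of balanced objects whose $s$-component is the projection of a telescope, and
  whose $m$-component and gap map are objectwise Kan fibrations. A \emph{family of level $i$} is a
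  fibration of balanced objects whose $s$-component is identified with $\Theta.A\to\Theta$ for a given
  $A\in\Ty_i(\Theta)$, and whose $m$-component and gap map have $\kappa_i$-small fibers.
\end{defi}

Every family is a display. We need the larger class because $R_\mu$ need not preserve fibrations.

\begin{lem}\label{lem:pi}
  Displays are closed under composition, under $R_\mu$, and under pullback to balanced objects. Families
  of level $i$ are closed under composition and such pullbacks. If $Y\to X$ is a pullback of $R_\mu$
  applied to a family of level $i$, with $X$ balanced, and $Z\to Y$ is a family of level $i$, then so is
  $\prod_YZ\to X$. Its $m$-component presents the dependent product in $\G$.
\end{lem}
\begin{proof}
  A display is an objectwise Kan fibration on $m$- and $r$-components, so pullbacks along it are homotopy
  pullbacks. The first two claims now follow from Proposition~\ref{prop:embed}(2),(4) and
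  Proposition~\ref{prop:glue}(1).

  Put $P=\prod_YZ$. Pullback along $Y\to X$ preserves cofibrations and weak equivalences. So $P\to X$ is a
  fibration and presents the derived dependent product, and likewise for $P^m$. The fibers are small by
  inaccessibility, and $P^s$ is the syntactic $\Pi$-type. It remains to see that $P$ is balanced.

  Write $Y^s=\yo(\Theta.\Xi)$. Fix a vertex of $X^r(c)$ and an element $f\in P^s(c)$ over it. The
  corresponding fiber of $P^r(c)$ is the space of sections of $Z^m$ over $\yo c\times_{X^m}Y^m$, equipped
  with a homotopy between their restriction to $\yo(c.\Xi)$ and the image of $f$. This is contractible by
  Proposition~\ref{prop:embed}(3). Hence $P^r\to P^s|$ is a weak equivalence. The resulting map
  $P^s|\to P^m|$ gives an arrow of $\T/\Theta$, from the syntactic $\Pi$-type to $pP^m$, that commutes with
  evaluation. Its target is the dependent product in $\T$. So is its source, since modal elimination and
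  function extensionality identify a product over $(\mu\mid A)$ with the product over $\Mod\mu A$. The
  arrow is therefore invertible.
\end{proof}

\subsection{Universes}

We recall Shulman's universes~\cite{Shu19}. In injective simplicial presheaves on a small category, for
each sufficiently large inaccessible $\kappa$, there is a univalent fibration $\tilde V\to V$ with
fibrant base and $\kappa$-small fibers. Every fibration with $\kappa$-small fibers is a strict pullback of
it, and a classifying square given over a subobject of the base extends to the whole base. It presents
the classifier of relatively $\kappa$-compact maps~\cite{Ste23}.

Take such universes $V_i$ on $\K$ and $V'_i$ on $\W_0$ for the cardinals $\kappa_i$. We may assume that
the classifying maps $V_i\to V_{i+1}$ and $V_i'\to V_{i+1}'$ are monomorphisms. Indeed, factor each as a
monomorphism followed by a trivial fibration, and use the middle object as the next universe.

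\begin{lem}\label{lem:univ}
  There are families $\Tm_i^*\to\Ty_i^*$ of level $i$ over the generic syntactic families, with
  $m$-components presenting $\tilde\UU_i\to\UU_i$, such that:
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item $\Ty^*_i\to1$ is a family of level $i+1$, and $\Tm_i^*$ is the restriction of $\Tm^*_{i+1}$ along
    a monomorphism $\Ty_i^*\to\Ty^*_{i+1}$;
  \item every family of level $i$ is a strict pullback of $\Tm_i^*\to\Ty_i^*$, by a square with the given
    $s$-component. A compatible such square given along a cofibration into the base can be extended.
  \end{enumerate}
\end{lem}
\begin{proof}
  The $s$-component is $\yo\tilde U_i\to\yo U_i$. By Proposition~\ref{prop:glue}(3), the classifying map
  $\UU_i\to V_i$ is a monomorphism in $\Psh(\K)$. Let $\Ty_i^m\subseteq V_i$ consist, objectwise, of the
  components in its image, and let $\Tm^m_i$ be the restriction of $\tilde V_i$.

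  Over $\Ty_i^s|\times\Ty_i^m|$, form the dependent product of $V'_i$ along the map from
  $\Tm_i^s|\times\Tm_i^m|$. This is an injective fibration. Its points at $c$ are triples $(A,A',R)$, where
  $A$ is a type over $c$, $A'$ is a pullback of $\Tm_i^m$ to $\yo c$, and $R$ is a small fibration over
  $\yo(c.A)\times_{\yo c}A'$. Write $\hat A$ for the pullback of $\widehat{\tilde U_i}$ to $\yo c$ along
  $A$. If $R\to\yo(c.A)$ is a weak equivalence, then $R$ is the graph of a map $\yo(c.A)\to A'$. By
  Proposition~\ref{prop:embed}(3) this extends uniquely to a map $\hat A\to A'$ over $\yo c$. Let $\Ty_i^r$
  consist of the components on which $R$ is such a graph and $\hat A\to A'$ is invertible. The condition is
  stable under restriction, and the inclusion of an objectwise union of components is an injective
  fibration. Let $\Tm^r_i$ be the tautological relation.

  By univalence of $V_i'$, the homotopy fiber of $\Ty_i^r$ over $(A,A')$ is the space of equivalences
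  $\hat A\simeq A'$. By univalence of $V_i$, it follows that $\Ty^r_i$ is the graph of the reflection
  $\yo U_i\to\hat U_i\simeq\Ty^m_i|$. Then $\Tm_i^r$ is the graph of the reflection of $\yo\tilde U_i$. So
  both objects are balanced. The condition on $R$ does not depend on $i$, and (1) follows.

  For (2), classify the $m$-component by a map to $V_i$. It lands in $\Ty_i^m$ because the family is
  $i$-small in $\G$. Then classify the gap map by a map to $V'_i$. Its transpose lands in $\Ty_i^r$ because
  the source and target of the family are balanced. Each of the two steps can be made to extend a given
  choice.
\end{proof}

\subsection{Type formers}

We use the presentation of \MTT{} by operations on a generic family in a presheaf
category~\cite{GKNB21,Gra22}. Each rule has, at level $i$, an \emph{object of premises} built from
$\Tm_i^*\to\Ty_i^*$ by the operations of Lemma~\ref{lem:pi}. For example, $\Pi$-formation has premises
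$A:R_\mu\Ty^*_i$ and $B:R_\mu\Tm^*_i(A)\to\Ty^*_i$. These objects are balanced, and the one at level $i$ is
a subobject of the one at level $i+1$. We must give maps out of them that satisfy the equations of the
theory, agree across levels, and have the syntactic operations as $s$-components. Stability under
substitution is then automatic.

\begin{lem}\label{lem:formers}
  All type formers of Section~\ref{sec:theory} lift in this way, with the $m$-components described in
  Theorem~\ref{thm:strict}(2).
\end{lem}
\begin{proof}
  \emph{Products, sums, unit, and universes.} In each case the rules ask that a certain family be exhibited
  as a strict pullback of the generic one. Apply Lemmas~\ref{lem:pi} and~\ref{lem:univ}, extending the choice
  from each level to the next.

  \emph{Formation and introduction for identity and modal types.} Let $X_i\to B_i$ be the diagonal of
  $\Tm^*_i\to\Ty^*_i$ in the first case, and $R_\mu\Tm_i^*\to R_\mu\Ty_i^*$ in the second. It is $i$-small in
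  $\G$. The syntactic rules give a square from $X_i^s\to B_i^s$ to the generic family, and this square is
  cartesian in $\T$. For $k\ge i$, consider its lifts to squares into $\Tm^*_k\to\Ty^*_k$ that are cartesian
  in $\G$. By univalence, the spaces of cartesian squares in $\G$ and in $\T$ are contractible. By
  \eqref{eq:bal}, the lifts form a contractible Kan complex. Restriction from level $i+1$ to level $i$ is a
  Kan fibration, so we can choose lifts compatibly. This gives factorizations $X_i\to Y_i'\to B_i$ through
  families.

  We next make the first map a cofibration. Define $T_i\to B_i$ as follows. Its $s$-component is the
  identity. Its $m$-component is the power object of $X_i^m$ in the slice over $B_i^m$. Its gap map is pulled
  back from the power object of $X_i^r$ over $B_i^r$. Power objects are injective, so $T_i\to B_i$ is a
  trivial fibration. It has small fibers, and it is the restriction of $T_{i+1}$. Singletons give a
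  cofibration $X_i\to T_i$. Hence $Y_i=Y_i'\times_{B_i}T_i$ is a family of level $i$, and $X_i\to Y_i$ is a
  cofibration whose $m$-component is a weak equivalence. Classify the $Y_i$ compatibly by
  Lemma~\ref{lem:univ}.

  \emph{Elimination for identity and modal types.} Let $Q_i$ be the object of the type $A$, the motive, and
  the branch. An eliminator with its $\beta$-rule is a filler against $\Tm_i^*\to\Ty_i^*$. The left-hand map
  is the base change to $Q_i$ of $X_i\to Y_i$ or, for \eqref{eq:mod}, of $R_\nu X_i\to R_\nu Y_i$. It is a
  cofibration whose $m$-component is a weak equivalence, since $R_\nu$ preserves monomorphisms and weak
  equivalences. By Lemma~\ref{lem:lift}, the fillers over the syntactic eliminator form a contractible Kan
  complex. The problem at level $i$ is the pullback of the next one along $Q_i\subseteq Q_{i+1}$, so
  restriction is a Kan fibration and we can again choose compatibly.

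  \emph{Natural numbers.} Objects of $\E$ with a point and an endomorphism form a coslice of the category of
  $\mathbb N$-actions. With the projective model structure, this presents the $\infty$-category of such
  algebras~\cite[4.2.4.4]{Lur09}. The syntactic $\Nat$ and the natural numbers object of $\G$ together form
  an algebra in $\mathsf{Tel}\times_\T\G$. Represent it by a fibrant and cofibrant algebra $\Nat^*$. Its
  construction does not involve $\kappa_0$, so we may assume it is a family of level $0$.

  Let $Q_i$ be the object of a motive and two branches. An eliminator with both $\beta$-rules is a section of
  a fibration of algebras over the cofibrant algebra $Q_i\times\Nat^*$ in $\E/Q_i$. This algebra is initial
  in the slices of $\G$ and of $\T$. Mapping spaces of algebras are finite limits of the spaces
  \eqref{eq:bal}, so the sections over the syntactic eliminator form a contractible Kan complex. Restriction
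  along $Q_i\subseteq Q_{i+1}$ is a Kan fibration by the pushout-product axiom, and we choose compatibly. The
  types $\Bool$ and $\mathbf 0$ are treated in the same way, using objects with two points and with none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
  A context of $\M$ is a triple $(\Gamma,X,x)$ with $\Gamma\in\Cx$, $X\in\E$, and $x\in X^s(\Gamma)$. A
  substitution $(\Gamma',X',x')\to(\Gamma,X,x)$ is a pair $(\delta,f)$ with $f(x')=x[\delta]$. Types and terms
  of level $i$ are maps from $X$ to $\Ty_i^*$ and $\Tm^*_i$. The morphism to $\Cx$ retains $\Gamma$ and
  evaluates types and terms at $x$.

  The empty context is $(\mathbf 1,1,*)$. A lock sends $(\Gamma,X,x)$ to $(\Gamma.\mu,L_\mu X,x')$, where $x'$
  is the image of $x$ under the unit $X\to R_\mu L_\mu X$. To make this action strict, we record $X$ as a
  corepresentable functor $\E\to\mathbf{Set}$. Then $L_\mu$ is precomposition with $R_\mu$, and $x$ is a
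  natural map to evaluation at $\Gamma$.

  A type over the locked context is a map $A:X\to R_\mu\Ty^*_i$. The extension by $A$ consists of
  $\Gamma.(\mu\mid A(x))$, the pullback $X\times_{R_\mu\Ty^*_i}R_\mu\Tm^*_i$, and the element given by $x$ and
  the new variable. It has the required universal property. The type formers act by composition with the maps
  of Lemma~\ref{lem:formers}. Their $s$-components are the syntactic operations, so $\M\to\Cx$ preserves them.

  By induction and Lemma~\ref{lem:pi}, a closed telescope of $\M$ has the form $(\Theta,X,x)$ with $X$ balanced
  and $x:\yo\Theta\cong X^s$. This gives (1). Claim (2) is Lemma~\ref{lem:formers}, and (3) is
  Lemma~\ref{lem:lift}.
\end{proof}

\section{Interpreting the axioms}\label{sec:axioms}

\begin{thm}\label{thm:axioms}
  The constants of \textup{A1--A13} can be interpreted in $\M$ so that $\M\to\Cx$ preserves them.
\end{thm}

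The proof occupies this section. We treat the constants one after another. By Theorem~\ref{thm:strict}, the
type of the next constant has its usual meaning in $\G$, and we need a global element lying over the
constant. When the type is a proposition, any global element will do. Throughout, $\T$ is the syntax of the
\emph{whole} theory, so each axiom is already known after applying $p$.

\begin{lem}\label{lem:check}\leavevmode
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item A monomorphism $P\to X$ inverted by $p$ is invertible if every map $\DD^n\to X$ factors through it.
    If $X$ is a telescope of crisp parameters, it is enough to take $n=0$.
  \item Let $P,Q$ be subterminal with $pP\le pQ$. Then $P\le Q$, provided that $P=1$ implies $qQ=1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The first claim follows from \eqref{eq:q} and the fact that $qR_\flat Y$ is constant at $(qY)_0$. For the
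  second, if $P\ne1$ then $qP$ has no vertex, by \eqref{eq:q}, and so is empty.
\end{proof}

Crisp parameters may thus be taken to be global objects and maps of $\G$.

\subsection{Univalence and higher inductive types}

Axiom A1 is Proposition~\ref{prop:glue}(3). Axiom A4 holds because $R_\mu$ preserves diagonals. By
univalence, A10 and A11 are propositions. Pushouts exist in $\G$ and are stable under pullback, and a
fiberwise pushout of $i$-small maps is $i$-small. This proves A10.

For A11 we work over $B=\DD^n$. Fix an $i$-small family of maps $F_a:S_a\to T_a$ indexed by $A\to B$, and an
$i$-small $X\to B$. Let $L$ be the localization of $pX$ at $pF$. The functor $p:\G/B\to\T/pB$ has a fully
faithful right adjoint $j$, with $qjL=qB\times_{NpB}NL$. Both $p$ and $j$ preserve local objects, the latter
because $(jE)^S\simeq j(E^{pS})$.

An object $Y$ with $pY=L$ is the same as a simplicial space $qY$ over $qjL$. By \eqref{eq:q}, it is $F$-local
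exactly when $qY$ is local in $\sSpc/qjL$ at the maps $qS_a\to qT_a$, taken for all $a:\DD^m\to A$ and all
$pT_a\to L$ over $pB$. These are fewer than $\kappa_i$ maps between $\kappa_i$-small objects. The small
object argument therefore reflects $qX$ to a $\kappa_i$-small local $qY$.

Given $X\to Z$ with $Z$ local, the map $pX\to pZ$ extends uniquely to $L$. The pullback $Z\times_{jpZ}jL$ is
local and lies over $L$, so $X\to Z$ extends uniquely to $Y$. Finally, dependent products preserve local
objects, so this universal property survives every base change. It therefore holds internally.

\subsection{The interval and the modalities}

Interpret $\I$ by $\DD^1$. The map $\Delta[1]\to N\I$ is a lattice homomorphism, so the lattice operations
lift. The rest of A2, and A7, are expressed by finite limits, finite colimits, images, and $R_\flat$. They
hold under $p$ and $q$, hence in $\G$. The type $\Delta^n$ is now interpreted by $\DD^n$.

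The functor $q$ need not preserve dependent products, but it preserves the ones we need. Call a subobject of
$\I^n$ a \emph{polyhedron} if it is cut out by finitely many lattice equations.

\begin{lem}\label{lem:poly}
  For a polyhedron $P$ we have $\G(P,X)\simeq\Map(qP,qX)$. Hence $q$ preserves dependent products along the
  projection of a polyhedron $P\subseteq\DD^k\times\I^n$ to $\DD^k$, and exponentials by finite colimits of
  simplices.
\end{lem}
\begin{proof}
  By totality, $\I^n$ is the union of the simplices of its standard triangulation. On each of them a lattice
  polynomial is a coordinate or a constant. Since $0\ne1$, it follows that $P$ is a finite union of faces, and
  that two faces meet in a face or not at all. A union of two subobjects is their pushout over their
  intersection, and $q$ preserves this pushout. So the first claim follows from \eqref{eq:q} by induction on
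  the number of faces. The second follows because the pullback of $P$ along any $\DD^m\to\DD^k$ is again a
  polyhedron.
\end{proof}

In $\sSpc$, the internal notions of category and covariant map are those of complete Segal space and left
fibration~\cite[Appendix~A]{RS17}. We obtain the following.

\begin{cor}\label{cor:cat}
  An object $X$ of $\G$ is a category if and only if $pX$ is one and $qX$ is a complete Segal space. It is a
  groupoid if and only if $pX$ is one and $qX$ is constant. A map $f$ is covariant if and only if $pf$ is
  covariant and $qf$ is a left fibration.
\end{cor}

The right adjoint $j$ of $p$ satisfies $qj=N$. So $N$ also preserves exponentials by simplices, and it takes
categories to complete Segal spaces, groupoids to constant simplicial spaces, and covariant maps to left
fibrations.

\emph{Duality.} It suffices to prove A3 for an algebra $A$ with an explicit presentation. By
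Lemma~\ref{lem:check}, the presentation is parametrized by some $\DD^k$. The numbers of generators and
relations are then numerals, since $q\Nat=\mathbb N$. The algebra $\I[x_1,\dots,x_n]$ is the lattice of
monotone maps $\{0,1\}^n\to\I$, a finite limit. In a distributive lattice, the congruence generated by $a=b$
relates $x$ and $y$ exactly when
\[
  x\land a\land b=y\land a\land b\quad\text{and}\quad x\lor a\lor b=y\lor a\lor b.
\]
So $A$ is built from $\I$ by finite limits and finitely many quotients of equivalence relations, all preserved
by $q$. Also $\mathsf{Spec}A\subseteq\DD^k\times\I^n$ is a polyhedron. By Lemma~\ref{lem:poly}, $q$ takes the
evaluation map to the corresponding evaluation map in $\sSpc$. That map is invertible because duality holds in
simplicial spaces~\cite[\S2.2]{GWB25}. The map is also inverted by $p$, so A3 holds.

\emph{Discreteness and separation.} Use Lemma~\ref{lem:check} for A6 and A8. Under $q$, both conditions in A6
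say that $qA$ is constant. In A8 the forward implication is trivial. For the converse, instantiating the
hypothesis at each numeral shows that the map is invertible on $(qA)_n$ for all $n$.

\emph{Opposites and twisted arrows.} The action of locks on morphisms of $\K$ gives maps
$\yo a\to R_\mu\yo(a.\mu)$, and by the definition of $\K$ their image under $p$ is $u_\mu$. For $\mu=\op$ and
$a=[1]$, this map is inverted by $p$ and $q$. Its inverse lies over $\neg$, and the equations of A5 hold in
both components.

For $\mu=\tw$ we obtain a lift of $\eta_n$ for each numeral $n$. Since $qR_\flat\Nat=\mathbb N$, these
together lift the whole family $\eta$. Under $q$, the lift is the unit of the classical twisted arrow
construction. So the equations of A9, which are equations between maps into sets, hold in both components.
Finally, let $C$ be a category in $\G$. The comparison map in A9 is inverted by $p$ because $pC$ is a category.
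Under $q$ it is the identity of $(qC)_{2n+1}$.

\subsection{Directed univalence}

Define a subobject $\mathcal S_i^\G\subseteq\UU_i$ as follows. Its $p$-component is $\mathcal S_i$. The
$n$-simplices of its $q$-component are the $i$-small covariant maps $E\to\DD^n$. This is well defined: $pE$ is
a closed covariant family, so it factors through $\mathcal S_i$ by A12. Being a left fibration can be tested
over simplices. Corollary~\ref{cor:cat} therefore shows that the family over $\mathcal S_i^\G$ is covariant,
and that every $i$-small covariant map with $i$-small base is classified by $\mathcal S_i^\G$.

It remains to prove that $q\mathcal S^\G_i$ is a complete Segal space. The nerve of the family over
$\mathcal S_i$ is a left fibration over the $\infty$-category $N\mathcal S_i$. Let
$F:N\mathcal S_i\to\Spc_{\kappa_i}$ be its straightening~\cite{Lur09}. By Corollary~\ref{cor:cat}, an
$n$-simplex of $q\mathcal S_i^\G$ consists of a simplex $e:\Delta[n]\to N\mathcal S_i$, a $\kappa_i$-small left
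fibration over $\Delta[n]$, and a map from it to the left fibration classified by $Fe$. Straightening once more
identifies $q\mathcal S_i^\G$ with the comma $\infty$-category $\Spc_{\kappa_i}\downarrow F$. This proves A12.

For A13 we use one more observation.

\begin{lem}\label{lem:cocart}
  A map $f:E\to B$ of categories in $\G$ is cocartesian if and only if $pf$ and $qf$ are cocartesian and
  $qE\to NpE$ preserves cocartesian arrows.
\end{lem}
\begin{proof}
  The functors $p$, $q$, and $N$ preserve the map \eqref{eq:cov}. A functor or natural transformation in $\G$
  is one in $\T$ together with one between the arrows $qX\to NpX$ lying over its nerve. A map between arrows of
  $\infty$-categories has a left adjoint exactly when both components do and the Beck--Chevalley map is
  invertible~\cite[\S4]{Hau21}. By uniqueness of adjoints, the second component of this adjunction can be taken
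  to be the nerve of the adjunction in $\T$. For \eqref{eq:cov}, the left adjoints choose cocartesian lifts, and
  the Beck--Chevalley condition says that these are preserved.
\end{proof}

Define $\Cat_i^\G\subseteq\UU_i$ over $\Cat_i$ by taking as $n$-simplices the $i$-small cocartesian maps of
categories $E\to\DD^n$. Let $F'$ be the straightening of the nerve of the family over $\Cat_i$. By
Lemma~\ref{lem:cocart} and cocartesian straightening, $q\Cat_i^\G$ is the comma $\infty$-category
$\mathbf{Cat}_{\infty,\kappa_i}\downarrow F'$. So $\Cat_i^\G$ is a category. The $q$-component of its family is
classified by the projection to $\mathbf{Cat}_{\infty,\kappa_i}$, and Lemma~\ref{lem:cocart} shows that the
family is cocartesian. Cocartesian maps are stable under pullback along maps of categories, which gives both
implications of A13. This completes the proof of Theorem~\ref{thm:axioms}.\qed

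\section{Canonicity and completeness}\label{sec:main}

\subsection{Computing the nerve}

\begin{thm}\label{thm:nerve}
  The canonical maps $\Delta[n]\to N\Delta^n$ and $\mathbb N\to N\Nat$ are equivalences. The functor
  $N:\T\to\sSpc$ preserves finite limits, finite colimits, images, and exponentials by simplices. It takes the
  Rezk and groupoid completions of a closed type to the corresponding completions of its nerve.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:axioms} and initiality, $\M\to\Cx$ has a section. With Theorem~\ref{thm:strict}(1), this
  gives a functor $\Pl\to\G$. It inverts equivalences, so it induces $\sigma:\T\to\G$ with $p\sigma\simeq\id$.
  Being an interpretation of the theory, $\sigma$ preserves finite limits and colimits, images, natural
  numbers, and the two completions. It sends $\Delta^n$ to $\DD^n$, naturally in $[n]$. The composite
  \[
    \T(\Delta^n,X)\xrightarrow{\ \sigma\ }\G(\DD^n,\sigma X)\xrightarrow{\ p\ }\T(\Delta^n,X)
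  \]
  is the identity. By \eqref{eq:q}, $N$ is therefore a retract of $q\sigma$.

  For $X=\Delta^n$, the other composite $\Delta[n]\to N\Delta^n\to\Delta[n]$ fixes the top simplex. For $X=\Nat$,
  the composite $\mathbb N\to N\Nat\to\mathbb N$ fixes each numeral. So both retractions are equivalences.

  We already know that $N$ preserves finite limits and exponentials by simplices. The functor $q\sigma$ preserves
  finite colimits and surjections by Proposition~\ref{prop:glue}(2). Equivalences and effective epimorphisms are
  closed under retracts, so $N$ does too.

  By Corollary~\ref{cor:cat}, the Rezk completion in $\G$ is formed by completing each component, since the nerve
  of the completed first component is already a complete Segal space. So $q\sigma$ sends the unit $X\to X'$ of
  the Rezk completion to a categorical equivalence. Then its retract $NX\to NX'$ is a categorical equivalence,
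  with complete Segal target. The argument for groupoids is the same.
\end{proof}

\begin{thm}[Homotopy canonicity]\label{thm:canon}
  Let $n\in\mathbb N$, and work in \STT{} in the context $x:\Delta^n$. The case $n=0$ is that of closed terms.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item For each term $t:\Nat$ there is exactly one numeral $\underline k$ such that $t=\underline k$ is inhabited.
  \item Each term of $\I$ is identified with $0$, $1$, or a coordinate of $x$.
  \item If $\|A\|$ is inhabited, then so is $A$.
  \end{enumerate}
  In each case the witnesses can be computed from the given term.
\end{thm}
\begin{proof}
  The components of $(NX)_n$ are the terms of $X$ in this context, up to identification. So (1) and (2) restate
  $N\Nat\simeq\mathbb N$ and $N\I\simeq\Delta[1]$. In (3), the map $\sum_xA\to\Delta^n$ is surjective. Its nerve is
  then surjective on components in each degree, and a lift of the identity is a term of $A$. To compute a
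  witness, enumerate derivations until one is found.
\end{proof}

In particular, every closed function $\Nat\to\Nat$ is computable. This is so even if its definition passes
through the Yoneda embedding, Kan extensions, or straightening.

\begin{cor}\label{cor:modal}
  For any mode theory, \MTT{} with \textup{A1, A4, A10}, and \textup{A11} satisfies homotopy canonicity.
\end{cor}
\begin{proof}
  In Section~\ref{sec:glue}, replace $\D$ by the terminal category $\{[0]\}$ with trivial locks, and $\sSpc$ by
  $\Spc$. The maps $u_\mu$ are unique, and $N=\T(\mathbf 1,-)$. The proofs of Proposition~\ref{prop:glue},
  Theorem~\ref{thm:strict}, and these four axioms are unchanged. The retraction in the proof of
  Theorem~\ref{thm:nerve} gives $N\Nat\simeq\mathbb N$.
\end{proof}

\subsection{Finitely presented categories}

For a finite simplicial set $K$, let $\underline K$ be the closed type built by attaching simplices as in $K$, and
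let $C_K$ be its Rezk completion. Let $\mathbf LK$ be the classical $\infty$-category presented by $K$. We call
$\infty$-categories of this form \emph{finitely presented}.

\begin{thm}[Completeness]\label{thm:complete}\leavevmode
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item $NC_K\simeq\mathbf LK$, and $N(D^{C_K})\simeq\Fun(\mathbf LK,ND)$ for each closed category $D$. So $N$
    identifies the full subcategory of $\T$ on the $C_K$ with the $\infty$-category of finitely presented
    $\infty$-categories.
  \item A closed functor $f:C_K\to C_L$ is provably an equivalence, a left adjoint, or a right adjoint if and only
    if $Nf$ is one.
  \item Let $K\to L$ be a map of finite simplicial sets. Then \STT{} proves that
    $C^{\underline L}\to C^{\underline K}$ has a section for all categories $C:U_0$ if and only if the same holds
    for all classical $\infty$-categories. Likewise with ``is an equivalence'' in place of ``has a section''.
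  \end{enumerate}
\end{thm}
\begin{proof}
  Theorem~\ref{thm:nerve} gives $N\underline K\simeq K$, hence $NC_K\simeq\mathbf LK$. It also gives
  $N(D^{C_K})\simeq N(D^{\underline K})\simeq(ND)^K$. Taking vertices proves full faithfulness.

  An inverse or an adjoint consists of finitely many functors, natural transformations, and equations between
  composites. By (1), such data exist as closed terms exactly when they exist classically. This proves (2).

  By the Yoneda lemma, the internal statements in (3) say that $C_K\to C_L$ has a retraction, or is an equivalence.
  The classical ones say the same of $\mathbf LK\to\mathbf LL$. Apply (1).
\end{proof}

\begin{exa}
  Let $C$ be the Rezk completion of $\I$ with its endpoints identified, and let $e$ be the generating loop. Then
  $NC$ is the monoid $\mathbb N$, viewed as a category. Every closed endomorphism of the base point, however it was
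  constructed, is therefore provably equal to $e^k$ for a unique computable $k$.
\end{exa}

\section{Conclusions and future work}

We have shown that the axioms used for category theory in \STT{} create no new closed numbers, and no new closed
functors or higher cells between finitely presented categories. The proof separates a coherence theorem for \MTT{}
from the verification of the axioms. A further axiom preserves homotopy canonicity whenever its constants lift to
the glued $\infty$-category of the extended theory.

\subsection{Related work}

Gluing along global sections, and the retraction used in Theorem~\ref{thm:nerve}, go back to Freyd; see~\cite{LS86}.
Shulman~\cite{Shu15} applied gluing to univalence in a $1$-truncated theory. Kapulkin and Sattler~\cite{KS19}
announced, and Bocquet~\cite{Boc23} gave a constructive proof of, homotopy canonicity for \HoTT{}. Coquand, Huber,
and Sattler~\cite{CHS22} proved it for cubical type theory. These theories have no \MTT{} modalities and no
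directed interval. Conversely, the canonicity and normalization theorems for \MTT{}~\cite{GKNB21,Gra22} assign no
values to terms that use axioms.

The closest precedent for Section~\ref{sec:strict} is the span model of Nguyen and Uemura~\cite{NU22}, which
compares strict and weak structure inside one of Shulman's model categories. Petrowitsch~\cite{Pet26} extends it to
universes in his proof of the internal language conjecture. We owe to this line of work the idea of using spans.
Building a generic family in a glued topos and aligning it with the syntactic one is the method of synthetic Tait
computability~\cite{Ste21,Gra22}. Interpreting modal elimination by a lifting property follows~\cite{GKNB21,Shu23}.
What we add is the saturated site, which makes these methods available for modalities in the presence of
univalence, and the treatment of the simplicial axioms.

On the semantic side, Weaver and Licata~\cite{WL20} give a constructive model of directed univalence in bicubical
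sets. Coquand, H\"ofer, and Sattler~\cite{CHS26} build constructive higher sheaf models that validate duality, and
Cavallo, Riehl, and Sattler~\cite{CRS26} prove directed univalence for simplicial objects in any $\infty$-topos.
Those results concern truth in models, whereas ours concern what the syntax proves. De Jong, Kraus, and
Ljungstr\"om~\cite{JKL26} derive unique fillers for higher inner horns internally. For categories and a fixed horn,
that is the kind of statement covered by Theorem~\ref{thm:complete}(3).

\subsection{Future work}

Our theorem determines the value that a closed term should have. It remains to design judgmental rules that reach
this value by reduction, as cubical type theory does for univalence. A constructive version of our proof might
also yield a practical evaluator. Finally, we have not treated triangulated type theory~\cite{GWB24}. There one
would replace simplices by cubes in $\D$, and would have to lift the right adjoint of $(-)^\I$ to the glued
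$\infty$-category.

\end{document}
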